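\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Global Solutions and Relaxation to Equilibrium in the Kinetics of Generalized Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The H-theorem derived by Kaniadakis from the Kinetical Interaction Principle (KIP) presupposes a regular solution of the generalized Boltzmann equation, and it does not show that a stationary state is reached. We prove three results for an inhomogeneous gas in a periodic box of any dimension $n\geq2$, with arbitrary initial data of finite mass, energy and entropy. Firstly, for long range forces, global weak solutions obeying the H-theorem exist when the KIP rates are bounded and merely continuous. This covers the Haldane and the fermion-like quon kinetics. Secondly, for hard spheres, global renormalized solutions exist for a class of non linear molecular chaos hypotheses. Thirdly, all these solutions approach the set of uniform generalized equilibria, and under an exclusion principle they converge strongly to a single one. Finally, the results are applied to the $\kappa$-statistics, in the whole range of $\kappa$ in which its equilibria have finite energy.
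\end{abstract}
\maketitle

\section{Introduction}

Many non conventional statistics receive a kinetic foundation once the collision rates are allowed to depend non linearly on the occupation numbers. After the quantum equation of Uehling and Uhlenbeck \cite{UU}, equations of this kind were written for the Haldane statistics \cite{BBM}, the Tsallis statistics \cite{LSP} and the $\kappa$-statistics \cite{K1,K2,SI}. In ref.~\cite{K1}, which extends ref.~\cite{RK}, Kaniadakis showed that one condition on the rates, the Kinetical Interaction Principle (KIP), fixes the entropy and yields an H-theorem. The scheme has since been developed in several directions \cite{CH,BK,BO}. For an inhomogeneous gas these H-theorems are formal, since the entropy is differentiated along a solution whose existence and regularity are assumed. Three questions arise.

The first is whether solutions exist for all times. For the standard Boltzmann equation the answer was given by DiPerna and Lions \cite{DL} with angular cutoff, and by Alexandre and Villani \cite{AV}, up to a defect measure, without it. The Fermi-Dirac equation is treated in refs.~\cite{DO,LI,AL,LU8}. In both equations the rates are affine in each occupation number. Beyond this case, the closest results known to us are those of Arkeryd and Nouri on the Haldane statistics with cutoff. They prove global well-posedness in a slab with two-dimensional velocities \cite{AN1}, and in up to three space dimensions for kernels that decay faster than the inverse cube of the relative speed \cite{AN2}. The large data problem in several space dimensions was raised in ref.~\cite{AR}. We know of no such result for general KIP rates, or for the Tsallis and $\kappa$-deformed equations.

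The second question is what can replace the affine structure. A non linear rate does not commute with weak limits, so strong compactness is needed. The known derivation of compactness from the entropy production \cite{ADVW} uses the bilinear form of the standard collision term.

The third question is whether the gas reaches the stationary distribution, as is supposed in ref.~\cite{K1}. For the standard equation with cutoff, strong convergence along subsequences of times is due to Lions \cite{LI}.

The present paper answers these questions for two classes of interactions. Its main tool is an order property common to all KIP kinetics: entropy is produced whenever both particles of a collision move to less populated sites. Together with the smoothing of the Radon transform, this property controls the oscillations of the distribution, whatever the form of the rates.

In Sect.~II we state the hypotheses and in Sect.~III we obtain the compactness. Solutions are constructed in Sect.~IV for long range forces and in Sect.~V for forces with cutoff. Sect.~VI treats the approach to equilibrium. In Sects.~VII and VIII the results are applied to some known statistics and to the $\kappa$-statistics. Sect.~IX gives the conclusions and the limits of the method.

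\section{The kinetics and its solutions}

{\it The statistics:} The particles have unit mass and move in $\Omega=\mathbb T^n\times\mathbb R^n$, $n\geq2$, without external forces. The distribution $f(t,x,v)$ takes values in ${\cal I}=[0,f_*]$ if there is an exclusion principle. Otherwise ${\cal I}=[0,\infty)$ and we set $f_*=\infty$. The statistics is fixed by the function $h(f)$, written $\ln\kappa(f)$ in ref.~\cite{K1}. We assume that $h$ is a continuous, strictly increasing map of $(0,f_*)$ onto $\mathbb R$, that it is integrable if $f_*<\infty$, and that for small $f$
\begin{equation}
-Cf^{-\alpha}\leq h(f)\leq\ln f+C,\qquad 0<\alpha<\frac{2}{n+2}. \label{h}
\end{equation}
Here $C$ denotes positive constants that may change from line to line. The particle number, momentum, energy and entropy are
\begin{equation}
(N,P,E)=\int_\Omega\Big(1,v,\frac{|v|^2}{2}\Big)f,\qquad S=\int_\Omega\sigma(f),\qquad \sigma(f)=-\int_0^fh .
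\end{equation}

{\it The rates:} A collision with relative velocity $u=v-v_1$ produces the velocities $v',v_1'=(v+v_1\pm|u|\omega)/2$, where $\omega$ is a unit vector at the angle $\theta$ from $u$. We write $f,f_1,f',f_1'$ for the four occupation numbers, and $\Delta\varphi=\varphi+\varphi_1-\varphi'-\varphi_1'$ for any function $\varphi$ of the velocity. The evolution equation is
\begin{equation}
(\partial_t+v\cdot\nabla_x)f=Q(f)=\int BG\,dv_1d\omega,\qquad G=\Gamma'-\Gamma . \label{eq}
\end{equation}
The rate $\Gamma=\Gamma(f,f_1;f',f_1')$ is continuous and non negative on ${\cal I}^4$, and is unchanged by the exchange of the two particles. The reverse rate is $\Gamma'=\Gamma(f',f_1';f,f_1)$. We assume that
\begin{gather}
\Gamma>0\quad\Longleftrightarrow\quad f,f_1>0\ \text{ and }\ f',f_1'<f_* , \label{pos}\\
\ln(\Gamma/\Gamma')=\zeta\,\Delta h,\qquad 0<\zeta\leq1 . \label{kip}
\end{gather}
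Eq.~(\ref{kip}) is required when the four numbers lie in $(0,f_*)$, and $\zeta$ may depend on them. The KIP is the case
\begin{equation}
\Gamma=\gamma(f,f')\gamma(f_1,f_1'),\qquad \gamma(f,f')=a(f)b(f')c(f,f'),\qquad a/b=e^h, \label{abc}
\end{equation}
with $c$ symmetric, for which $\zeta=1$.

The kernel is $B=|u|^\lambda A(\theta)$, with $A$ continuous and positive on $(0,\pi)$. The measure $d\nu=B\,dv\,dv_1d\omega$ is invariant under the exchange of the particles and under the reversal of the collision. The entropy production is
\begin{equation}
{\cal D}(t)=\int D\,dx,\qquad D(t,x)=\frac14\int W\,d\nu,\qquad W=(\Gamma-\Gamma')\Delta h .
\end{equation}
If one of the four numbers is $0$ or $f_*$, we set $W=0$ when $\Gamma=\Gamma'=0$ and $W=\infty$ otherwise. Then $W$ is lower semicontinuous, it vanishes exactly where $G$ does, and $W\geq4(\sqrt\Gamma-\sqrt{\Gamma'})^2$. It follows that, for any $M\geq1$,
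\begin{equation}
|G|\leq\sqrt{W(\Gamma+\Gamma')},\qquad |G|\leq W+\sqrt{W\Gamma},\qquad |G|\leq\frac WM+e^M\Gamma . \label{G}
\end{equation}
The last bound, an adaptation of that of ref.~\cite{DL}, holds because $\Gamma'>e^M\Gamma$ implies $W\geq M|G|$.

{\it The long range class:} In this class, for some $0<s<1$ and $-4<\lambda<2-2s$,
\begin{equation}
A(\theta)\sin^{n-2}\theta\leq C\theta^{-1-2s},\qquad A(\theta)\sin^{n-2}\theta\geq\frac1{C\theta}\quad\text{for }\theta\leq\frac\pi2 .
\end{equation}
For $n=3$ this includes every repulsive force decaying as the inverse $p$-th power of the distance with $p>2$, for which $\lambda=(p-5)/(p-1)$ and $s=1/(p-1)$. We further require
\begin{equation}
\Gamma\leq C\min(f,1)\min(f_1,1), \label{bdd}
\end{equation}
and, if $f_*=\infty$, that $h(f)/\ln f\to\infty$ as $f\to\infty$.

{\it The cutoff class:} In this class $\int A\,d\omega<\infty$ and $0\leq\lambda<2$, which includes hard spheres. We require that $f_*=\infty$ and that the rate depend only on the starting sites, with
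\begin{equation}
\Gamma=\Gamma(f,f_1)\leq C(1+f)^2f_1 . \label{cut}
\end{equation}
By (\ref{pos}) and (\ref{kip}), this function is non decreasing in each argument.

{\it Solutions:} An initial datum $f_0:\Omega\to{\cal I}$ is admissible if $N>0$ and $N,E,S$ are finite. A solution is a weakly continuous map $t\mapsto f(t)\in L^1(\Omega)$, $t\geq0$, with values in ${\cal I}$ and $f(0)=f_0$, which has the following three properties.

(i) $N$ and $P$ are constant, and $E(t)\leq E(0)$.

(ii) The H-theorem
\begin{equation}
S(t)\geq S(t')+\int_{t'}^t{\cal D} \label{H}
\end{equation}
holds for $t'=0$ and all $t$. If $f_*<\infty$, it also holds for almost every $t'$ and all $t>t'$.

(iii) In the long range class, for all $\varphi\in C_c^\infty((0,\infty)\times\Omega)$,
\begin{equation}
\int dt\,dx\left[\int f\,(\partial_t+v\cdot\nabla_x)\varphi\,dv+\frac14\int G\,\Delta\varphi\,d\nu\right]=0 . \label{weak}
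\end{equation}
In the cutoff class, in the sense of distributions,
\begin{equation}
(\partial_t+v\cdot\nabla_x)\Phi(f)=\Phi'(f)\,Q(f) \label{ren}
\end{equation}
for every $\Phi\in C^1[0,\infty)$ whose derivative has compact support.

The form (\ref{weak}) follows Villani \cite{VI}, and (\ref{ren}) is the renormalized form of ref.~\cite{DL}. We shall see that the collision integrals converge absolutely in both.

\section{Entropy production and compactness}

We consider a sequence $f_k$ on a time interval $[0,T]$, with $N$, $E$, $-S$ and $\int_0^T{\cal D}_k$ bounded from above. In order to include approximate solutions, we let $f_k$ solve the equation with $G$ and $W$ replaced by $\Theta_kG$ and $\Theta_kW$. The factor $0\leq\Theta_k\leq1$ depends on the collision and on the four occupation numbers, and is invariant under exchange and reversal. It tends to $1$ uniformly on every compact set on which $u\neq0$, $0<\theta<\pi$ and $G\neq0$. Exact solutions correspond to $\Theta_k=1$. The bounds (\ref{G}) remain valid for $\Theta_kG$ and $\Theta_kW$.

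{\it Bounds from the entropy:} By (\ref{h}) we have $\sigma(f)\leq Cf^{1-\alpha}$ on ${\cal I}$, and H\"older's inequality gives
\begin{equation}
\int_{|v|>R}f^{1-\alpha}\leq\Big(\int_\Omega(1+|v|^2)f\Big)^{1-\alpha}\Big(\int_{|v|>R}(1+|v|^2)^{-(1-\alpha)/\alpha}\Big)^{\alpha}.
\end{equation}
The last factor is finite and tends to zero as $R\to\infty$. Hence $S$ is bounded from above in terms of $N$ and $E$, and every solution has $\int_0^\infty{\cal D}<\infty$. Being concave, $S$ is also upper semicontinuous for weak $L^1$ convergence with bounded energy. If $f_*<\infty$ we have $|\sigma|\leq Cf^{1-\alpha}$, so that $S$ is continuous for strong convergence with bounded energy.

If $f_*=\infty$, then $-\sigma(f)/f\to\infty$. Thus in all cases the functions $f_k(t)$ are uniformly integrable. In the long range class the stronger hypothesis on $h$ gives
\begin{equation}
\lim_{K\to\infty}\ \sup_{k,t}\int_{f_k>K}f_k\ln f_k=0 . \label{llogl}
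\end{equation}

{\it Size of the collision term:} Put ${\cal E}_k(t,x)=\int(1+|v|^2)f_k\,dv$. In the cutoff class, (\ref{G}) and (\ref{cut}) give at once
\begin{equation}
\int_{|v|\leq R}\frac{\Theta_k|G|}{1+f_k}\,d\nu\leq C_R\big(D_k+\sqrt{D_k{\cal E}_k}\big). \label{sizeC}
\end{equation}

In the long range class, let $Z_M$ be the set of collisions with $\theta<1/M$, or $|u|<1/M$, or $|u|>M$. For $M<1$ it contains all collisions. We claim that for $\varphi(v)$ supported in $|v|\leq R$
\begin{equation}
\int_{Z_M}\Theta_k|G\,\Delta\varphi|\,d\nu\leq\epsilon_M\|\varphi\|_{C^2}\sqrt{D_k{\cal E}_k}, \label{sizeL}
\end{equation}
where the constants $\epsilon_M$ depend on $R$ and tend to zero as $M\to\infty$.

By (\ref{G}), the Schwarz inequality and reversal, it suffices to estimate $\int_{Z_M}\Gamma|\Delta\varphi|^2d\nu$. The four velocities are the vertices of a rectangle with sides $|u|\sin(\theta/2)$ and $|u|\cos(\theta/2)$. Therefore $|\Delta\varphi|\leq C\|\varphi\|_{C^2}\min(1,\theta|u|,\theta|u|^2)$. Moreover $\Delta\varphi=0$ unless one of the vertices lies in the ball of radius $R$, and by exchange we may suppose that this vertex is $v$ or $v'$.

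If it is $v$, we use $\Gamma\leq Cf_1$. If it is $v'$ and $\theta\leq\pi/2$, we use the same bound and pass from $v$ to $v'$ at fixed $v_1$ and $\theta$. Since $|v'-v_1|=|u|\cos(\theta/2)$, rotational invariance shows that the azimuthal average of this change of variable has the Jacobian $\cos^{-n}(\theta/2)\leq2^{n/2}$. If it is $v'$ and $\theta>\pi/2$, we use $\Gamma\leq Cf$ and pass from $v_1$ to $v'$ at fixed $v$, with Jacobian $\sin^{-n}(\theta/2)\leq2^{n/2}$. In each case we arrive at the bound
\begin{gather}
C\|\varphi\|_{C^2}^2\int dv\,f_k(v)\int_{|y|\leq R}dy\,\Lambda_{M/2}(|y-v|),\nonumber\\
\Lambda_M(|u|)=|u|^\lambda\int_0^\pi 1_{Z_M}\min(1,\theta|u|,\theta|u|^2)^2\,\theta^{-1-2s}d\theta .
\end{gather}
Now $\Lambda_M\leq C|u|^{\lambda+4}$ for $|u|\leq1$ and $\Lambda_M\leq C|u|^{\lambda+2s}$ for $|u|\geq1$, while $\Lambda_M\to0$ uniformly on compact subsets of $(0,\infty)$. Hence $\sup\Lambda_M/(1+|u|^2)$ is finite and tends to zero, which proves (\ref{sizeL}).

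{\it Regularity in the velocity:} Suppose that the interaction is long range, or that $\int_0^T{\cal D}_k\to0$. We show that for every $\delta>0$ there is a bounded probability density $\varrho(v)$ with compact support such that
\begin{equation}
\limsup_{k\to\infty}\|f_k-\varrho*f_k\|_{L^1((0,T)\times\Omega)}\leq\delta . \label{vreg}
\end{equation}

We use the Carleman variables and the Radon transform, whose role in the standard theory is described in refs.~\cite{LI,WE}. Take a unit vector $e$, a length $r>0$ and two points $p,p_1$ of the hyperplane $\Pi=\{p\cdot e=\ell\}$, and set
\begin{equation}
v=p+re,\qquad v_1=p_1,\qquad v'=p,\qquad v_1'=p_1+re . \label{carl}
\end{equation}
Then $|u|^2=r^2+|p-p_1|^2$ and $\tan(\theta/2)=r/|p-p_1|$. From $d\omega=2^{n-1}|u|^{2-n}\delta((v'-v)\cdot(v'-v_1))\,dv'$ we obtain
\begin{equation}
d\nu=2^{n-1}|u|^\lambda A(\theta)\sin^{n-2}(\theta/2)\;dr\,de\,d\ell\,dp\,dp_1 . \label{dnu}
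\end{equation}
The Radon transform ${\cal R}U(e,\ell)=\int_\Pi U\,dp$ obeys the Plancherel formula
\begin{equation}
\int|{\cal R}U|^2de\,d\ell=C_n\int|\hat U(\xi)|^2|\xi|^{1-n}d\xi . \label{pl}
\end{equation}
Taking a difference in $\ell$ inserts the factor $|e^{ir|\xi|}-1|^2\leq2r|\xi|$, whence
\begin{equation}
\int|{\cal R}U(e,\ell+r)-{\cal R}U(e,\ell)|^2de\,d\ell\leq Cr\big(\|U\|_1^2+\|U\|_2^2\big). \label{rad}
\end{equation}

Fix $K\in{\cal I}$, $R\geq1$ and $0<\varepsilon,\eta<1$. We work at a given $(t,x)$ and omit the index $k$. Let $U=f$ where $f\leq K$ and $|v|\leq R$, and $U=0$ elsewhere. For $r\leq\eta$ consider the increment $d(p)=f(p+re)-f(p)$, with positive and negative parts $d_\pm$. On each hyperplane
\begin{equation}
\int_\Pi|d|=\Big|\int_\Pi d\,\Big|+2\min\Big(\int_\Pi d_+,\int_\Pi d_-\Big). \label{split}
\end{equation}
The first term will be controlled by (\ref{rad}) and the second by the entropy production.

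Let $\Pi_\pm$ be the set of $p\in\Pi$ such that $|p|\leq R+1$, both $f(p)$ and $f(p+re)$ are at most $K$, and $\pm d(p)\geq\varepsilon$. Let $m_\pm$ be its area. We have
\[
d_\pm(p)\leq K1_{\Pi_\pm}+\varepsilon1_{|p|\leq R+1}+(f-U)(p)+(f-U)(p+re).
\]
Integration of (\ref{split}) over $\ell$ therefore gives
\begin{align}
\|f(\cdot+re)-f\|_1\leq{}&\int|{\cal R}U(e,\ell+r)-{\cal R}U(e,\ell)|\,d\ell\nonumber\\
&+2K\int\sqrt{m_+m_-}\,d\ell+C_R\,\varepsilon+6\|f-U\|_1 . \label{tr}
\end{align}

The product $m_+m_-$ is the measure of the pairs $(p,p_1)\in\Pi_+\times\Pi_-$. The pairs with $|p-p_1|<\eta$ contribute at most $C_R\eta^{n-1}$. Each of the others defines, by (\ref{carl}), a collision in which
\begin{equation}
K\geq f\geq f'+\varepsilon,\qquad K\geq f_1\geq f_1'+\varepsilon . \label{down}
\end{equation}
On the compact set (\ref{down}) we have $\Gamma>\Gamma'$. Indeed $\Gamma>0$ by (\ref{pos}), and either $\Gamma'=0$ or (\ref{kip}) applies with $\Delta h>0$. By continuity, $W\geq W_0(\varepsilon,K)>0$ on this set.

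Let $j(r)$ be the minimum of the density in (\ref{dnu}) over $\eta\leq|p-p_1|\leq2R+2$. It is positive and continuous on $(0,\eta]$. In the long range class $j(r)\geq1/(C_{\eta,R}\,r)$, because $\theta\leq2r/\eta$. Choose $0<r_0<\eta$ and put $J=\int_{r_0}^\eta j\,dr$. Let $\varrho$ be the law of $re$ when $e$ is uniform on the sphere and $r$ has the density $j/J$ on $(r_0,\eta)$. For large $k$ we have $\Theta_k\geq1/2$ on all the collisions just described with $r\geq r_0$. The mean of $\int m_+m_-\,d\ell$ with respect to $\varrho$ is then at most $C_R[\eta^{n-1}+D_k/(W_0J)]$.

We now average (\ref{tr}) with $\varrho$ and integrate over $(t,x)$. By (\ref{rad}) and the Schwarz inequality, with norms in $L^1((0,T)\times\Omega)$,
\begin{equation}
\|f_k-\varrho*f_k\|\leq6\|f_k-U_k\|+C_{R,T}\,\varepsilon+C_{K,R,T}\left[\eta^{1/2}+\Big(\frac1{W_0J}\int_0^T{\cal D}_k\Big)^{1/2}\right].
\end{equation}
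The first term is made small by the choice of $K$ and $R$, the next two by that of $\varepsilon$ and $\eta$. The last term vanishes in the limit if $\int_0^T{\cal D}_k\to0$. In the long range class it is made small by the choice of $r_0$, since $J\to\infty$ as $r_0\to0$. This proves (\ref{vreg}).

{\it Regularity in space and time:} We need the following form of the averaging lemma \cite{GLPS}, which we prove by the usual dyadic method. Let $g_k\geq0$ be bounded in $L^1$ on bounded sets of velocities and obey (\ref{llogl}). Suppose that $q_k=(\partial_t+v\cdot\nabla_x)g_k$ satisfies
\[
|\langle q_k,\varphi\rangle|\leq C_R\sup_{t,x}\|\varphi(t,x,\cdot)\|_{C^2}
\]
for test functions supported in $|v|\leq R$. Then, for $\psi\in C_c^\infty(\mathbb R^n)$, the averages $\int g_k\psi\,dv$ are relatively compact in $L^1((0,T)\times\mathbb T^n)$.

By uniform integrability we may multiply $g_k$ by a smooth cutoff in time and extend it by zero. Take a smooth probability density $w$ supported in $(0,1)$, and put $\bar w(z)=\int_z^1w$. For any $\tau>0$,
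\begin{equation}
g(t,x,v)=\int_0^1\big[w(z)\,g+\tau\bar w(z)\,q\big](t-\tau z,x-\tau zv,v)\,dz .
\end{equation}
We average with $\psi$, apply a smooth projection on the spatial frequencies $|\xi|\sim2^i$, and choose $\tau=2^{-3i/4}$. By duality the term with $q$ has $L^1$ norm at most $C\tau(1+\tau2^i)^2\leq C2^{-i/4}$, because each derivative in $v$ of the shifted test function costs a factor $1+\tau2^i$.

In the other term we split $g$ at the height $2^{i/8}$. The upper part contributes at most $C\int_{g>2^{i/8}}g$. The lower part has squared $L^2$ norm at most $C2^{i/8}$. Its Fourier transform in $(t,x)$ is multiplied by $\hat w(\tau(\xi_0+v\cdot\xi))$, and
\[
\int|\psi|^2\,|\hat w(\tau(\xi_0+v\cdot\xi))|^2dv\leq\frac C{\tau|\xi|}\leq C2^{-i/4}.
\]
Its contribution is thus at most $C2^{-i/16}$. By (\ref{llogl}), the sum of the three bounds over $i\geq i_0$ tends to zero as $i_0\to\infty$, uniformly in $k$. There remain finitely many Fourier modes in $x$. Each has uniformly bounded variation in time, and the assertion follows.

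{\it Strong compactness:} In the long range class the lemma applies to $f_k$, by (\ref{sizeL}). In the cutoff class it applies to $\Phi(f_k)$ for $\Phi\geq0$, by (\ref{sizeC}), and such functions approximate $f_k$ in $L^1$ uniformly in $k$. In both classes the velocity averages of $f_k$ are therefore relatively compact. The same holds for $\varrho*f_k$, since the energy controls large velocities and $\varrho(v-y)$ can be approximated by finite sums of products. Combining this with (\ref{vreg}), we reach the following conclusion.

{\it Proposition:} If the interaction is long range, or if $\int_0^T{\cal D}_k\to0$, the sequence $f_k$ is relatively compact in $L^1((0,T)\times\Omega)$.

\section{Long range kinetics}

{\it Approximate equations:} The construction in this paragraph serves for both classes. Choose a polynomial $\tilde G$ which has the symmetries of $G$ and differs from it by at most $1/k$ on $({\cal I}\cap[0,k+1])^4$. Define
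\begin{equation}
G_k={\rm sign}(\tilde G)\,\big(|\tilde G|-1/k\big)_+\,\chi_k\big(\max(f,f_1,f',f_1')\big),
\end{equation}
where $\chi_k$ equals $1$ up to $k$, vanishes from $k+1$ on, and is linear in between. The function $G_k$ is Lipschitz, lies between $0$ and $G$, and differs from $G$ by at most $2/k$ when the four numbers are at most $k$. Let $X_k$ be the compact set of collisions
\[
|v|^2+|v_1|^2\leq k^2,\qquad |u|\geq1/k,\qquad 1/k\leq\theta\leq\pi-1/k .
\]
Then $1_{X_k}G_k=\Theta_kG$, with $\Theta_k$ as in Sect.~III. We call $Q_k$ the corresponding collision term.

Put $f_*^k=\min(f_*,k+1)$. As initial datum we take zero for $|v|>k$, and for $|v|\leq k$ the function $f_0$ truncated from below at $\delta_k$ and from above at $f_*^k-\delta_k$. If $\delta_k\to0$ fast enough, these data converge to $f_0$ in $L^1$, together with their energy and entropy.

Extend $G_k$ to $\mathbb R^4$ by projecting its arguments on ${\cal I}$. The operator $Q_k$ is then globally Lipschitz on $L^\infty(\Omega)$, and Picard iteration along the characteristics gives a global solution $f_k$. By (\ref{pos}), $G\geq0$ when $f=0$ and $G\leq0$ when $f=f_*$, so that
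\[
-C_kf\leq G_k\leq C_k(f_*^k-f).
\]
For $|v|\leq k$ and bounded times, $f_k$ therefore stays in a compact subset of $(0,f_*^k)$, where $h$ is bounded. The usual symmetrization is thus legitimate. It shows that $N$, $P$ and $E$ are conserved and that
\begin{equation}
S(f_k(t))=S(f_k(t'))+\int_{t'}^t{\cal D}_k . \label{Hk}
\end{equation}
All the bounds assumed in Sect.~III follow.

{\it Passage to the limit:} In the long range class, the Proposition gives a subsequence which converges to a function $f$ almost everywhere and in $L^1((0,T)\times\Omega)$, for every $T$. By (\ref{sizeL}) the functions $t\mapsto\int f_k(t)\varphi$ are equicontinuous. Hence $f_k(t)$ converges weakly to $f(t)$ for every $t$, and $f$ is weakly continuous with $f(0)=f_0$. Property (i) follows from the energy bound.

The four occupation numbers converge for almost every collision. At a point where $G\neq0$ we have $\Theta_k\to1$, and at the other points $W=0$. Since $W$ is lower semicontinuous, Fatou's lemma gives $\int_{t'}^t{\cal D}\leq\liminf\int_{t'}^t{\cal D}_k$. With (\ref{Hk}) and the upper semicontinuity of $S$, this proves (\ref{H}) for every $t'$ at which $S(f_k(t'))\to S(f(t'))$. These include $t'=0$ and, if $f_*<\infty$, almost every $t'$ along a further subsequence.

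It remains to obtain (\ref{weak}). By (\ref{sizeL}) the collisions in $Z_M$ give a contribution that is small for large $M$, both for $f_k$, uniformly in $k$, and for $f$. The other collisions with $\Delta\varphi\neq0$ form a set of finite measure. On it $\Theta_kG(f_k)\to G(f)$ almost everywhere, and boundedly by (\ref{bdd}). We have proved the first result.

{\it Theorem 1:} In the long range class, every admissible $f_0$ is the initial value of a solution of Eq.~(\ref{eq}) which is defined for all $t\geq0$ and obeys the H-theorem (\ref{H}).

\section{Kinetics with cutoff}

We use the same approximations $f_k$. The Proposition does not apply now, and we shall show instead that the strong convergence of the initial data propagates in time. Fix $T$ and $R$, and integrate over $t<T$, $x\in\mathbb T^n$, $|v|\leq R$. For $K\geq1$, let $Y_k$ equal $\Theta_k|G|$ where $f_k(v)\leq K$, and zero elsewhere. By (\ref{G}) and (\ref{cut}),
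\begin{equation}
Y_k\leq\frac{\Theta_kW}M+C_Ke^Mf_k(v_1). \label{Y}
\end{equation}
The function $f_k(v_1)$ is uniformly integrable for the measure $dt\,dx\,d\nu$. Since $\lambda<2$, its integral outside $X_i$ is also uniformly small for large $i$. As $M$ is arbitrary, $Y_k$ has the same two properties.

{\it Gain and loss terms:} For integers $i$ and $M\geq K$, put $\Gamma_M(y,z)=\Gamma(\min(y,M),\min(z,M))$ and
\begin{equation}
Q_k^+=\int1_{X_i}B\,\Gamma_M(f',f_1')\,dv_1d\omega,\qquad Q_k^-(y)=\int1_{X_i}B\,\Gamma_M(y,f_1)\,dv_1d\omega ,
\end{equation}
where the occupation numbers are those of $f_k$. Let $I_k$ equal $Q_k-Q_k^++Q_k^-(f_k)$ where $f_k\leq K$, and zero elsewhere. We claim that $\limsup_k\|I_k\|_1$ is arbitrarily small for suitable $i$ and $M$.

Outside $X_i$ only $Y_k$ contributes, and this fixes $i$. Inside $X_i$, let $m$ be the largest of the four occupation numbers. The set $m>M$ has measure at most $C_i/M$. Where $m\leq M$, the integrand is $(\Theta_k-1)G$, which tends to zero uniformly. Where $m>M$, it is bounded by $Y_k+C_Kf_1+\Gamma_M(f',f_1')$. For any $M'>M$ we estimate the last term by
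\[
\Gamma_M(f',f_1')\leq
\begin{cases}
C_Kf_1+Y_k+(1-\Theta_k)|G| & \text{if } m\leq M',\\
\Gamma(M,M) & \text{if } m>M'.
\end{cases}
\]
Letting $k\to\infty$ and then $M'\to\infty$, we are left with the integral of $2Y_k+C_Kf_1$ over $m>M$. It is small for large $M$ by uniform integrability, and the claim follows.

{\it Compactness of the two terms:} By the averaging lemma and a diagonal argument, there is a subsequence along which, for almost every $(t,x)$, the functions $\Phi(f_k(t,x,\cdot))$ converge weakly-$*$ in $L^\infty(\mathbb R^n)$ for every $\Phi$ allowed in (\ref{ren}). The function $\Gamma_M$ is a uniform limit of finite sums of products $\Phi_1(y)\Phi_2(z)$. Consequently $Q_k^-(y)$ converges boundedly and almost everywhere, uniformly in $y$.

For the gain term we use the compactness property discovered by Lions \cite{LI}, in the following form. In the variables (\ref{carl}) we have $v'=v-re$, while $v_1'$ runs over the hyperplane through $v$ orthogonal to $e$. Approximate the density of $1_{X_i}d\nu$ in $L^1$ by finite sums of products $\psi_1(v,r,e)\psi_2(v_1')$ of continuous functions with compact support. This reduces $Q_k^+$ to terms of the form
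\begin{equation}
\int dr\,de\;\psi_1(v,r,e)\,\Phi_1\big(f_k(v-re)\big)\;{\cal R}\big[\psi_2\Phi_2(f_k)\big](e,v\cdot e).
\end{equation}
The Fourier transforms of $\psi_2\Phi_2(f_k)$ converge pointwise and are bounded in $L^2\cap L^\infty$. By (\ref{pl}), their Radon transforms converge strongly in $L^2$, and we may replace them by their limit. The integral then converges for almost every $v$, by the weak-$*$ convergence of $\Phi_1(f_k)$. Hence the bounded sequence $Q_k^+$ converges in $L^1$.

{\it Comparison along the characteristics:} Put $y_k(t)=f_k(t,x+vt,v)$. By (\ref{sizeC}), the integral of $\sup_{t\leq T}\ln(1+y_k)$ over $x$ and $|v|\leq R$ is bounded. Given $k$ and $l$, both $y_k$ and $y_l$ therefore remain below $K$ on $[0,T]$, except on a set of characteristics of measure at most $C/\ln(1+K)$. Since $Q_k^-(y)$ is non decreasing in $y$, outside this set
\begin{equation}
\frac d{dt}|y_k-y_l|\leq|Q_k^+-Q_l^+|+\sup_y|Q_k^-(y)-Q_l^-(y)|+|I_k|+|I_l| .
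\end{equation}
We integrate this inequality and let $k,l\to\infty$. The initial differences and the first two terms tend to zero, and the last two are arbitrarily small. The exceptional characteristics and the velocities $|v|>R$ carry little mass when $R$ and then $K$ are large, by the energy bound and by uniform integrability. Thus $f_k$ is a Cauchy sequence in $C([0,T];L^1(\Omega))$.

Let $f$ be its limit. Along a subsequence, $\Phi'(f_k)\Theta_kG(f_k)\to\Phi'(f)G(f)$ almost everywhere. By (\ref{Y}) and Vitali's theorem, the convergence holds in $L^1$ for bounded $t$ and $v$. This gives (\ref{ren}). Properties (i) and (ii) follow as in Sect.~IV.

{\it Theorem 2:} In the cutoff class, every admissible $f_0$ is the initial value of a solution $f\in C([0,\infty);L^1(\Omega))$ of Eq.~(\ref{eq}) which obeys the H-theorem (\ref{H}).

\section{The approach to equilibrium}

In this section $f$ is any solution, in either class.

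{\it Limit states:} Take $t_k\to\infty$ and put $f_k(t)=f(t_k+t)$. Since ${\cal D}$ is integrable, $\int_0^T{\cal D}_k\to0$ for every $T$. By the Proposition, a subsequence converges in $L^1((0,T)\times\Omega)$, for every $T$, to a function $F$. It has the same $N$ and $P$ as $f_0$, no larger energy and no smaller entropy. By Fatou's lemma its entropy production vanishes. The collision terms of $f_k$ tend to zero by (\ref{sizeC}) or (\ref{sizeL}), so that $F(t,x,v)=F_0(x-vt,v)$ for some $F_0$.

Now $F$ is itself a solution with ${\cal D}=0$, and the Proposition applies to its time translates. By the Riemann-Lebesgue lemma, $F(t)$ converges weakly to $\bar F(v)=\int F_0\,dx$ as $t\to\infty$. A subsequence of the translates therefore converges strongly to $\bar F$. But $\|F(t)-\bar F\|_1$ is constant under free motion, so it is zero. Hence $F$ depends only on $v$.

{\it Form of the limit states:} Put $\tilde F=e^{h(F)}/(1+e^{h(F)})$, with the values $0$ and $1$ where $F=0$ and $F=f_*$. By (\ref{h}) we have $\tilde F\leq CF$. By (\ref{pos}) and (\ref{kip}), the vanishing of $W$ implies that almost everywhere
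\begin{equation}
\tilde F\tilde F_1(1-\tilde F')(1-\tilde F_1')=\tilde F'\tilde F_1'(1-\tilde F)(1-\tilde F_1). \label{FD}
\end{equation}
We use here the classification due to Lu \cite{LU}: for $n\geq2$, a non zero solution of (\ref{FD}) with values in $[0,1]$ and with finite mass and energy is either a Fermi-Dirac distribution or the indicator function of a ball. Consequently either
\begin{equation}
h(F)=-\beta\Big(\frac12|v-v_0|^2-\mu\Big),\qquad\beta>0, \label{max}
\end{equation}
or $f_*<\infty$ and $F$ equals $f_*$ on a ball and zero outside it. We call these functions equilibria.

If $F$ has the form (\ref{max}) and $g$ has the same $N$ and $P$, the strict concavity of $\sigma$ gives
\begin{equation}
S(g)\leq S(F)+\beta\,[E(g)-E(F)], \label{conc}
\end{equation}
with equality only for $g=F$. A filled ball is the only state of least energy with its values of $N$ and $P$. Comparing two equilibria, with $F$ the one of larger energy, we see that an equilibrium is determined by $(N,P,E)$, and also by $(N,P,S)$.

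{\it Statistics with exclusion:} Let $f_*<\infty$. By (\ref{H}), $S(t)$ is non decreasing outside a null set of times. Its limit $S_\infty$ along the remaining times satisfies $\liminf S(t)\geq S_\infty$. By the continuity of $S$, every limit state has the entropy $S_\infty$. There is thus only one limit state $F$, and $\int_0^1\|f(t+\tau)-F\|_1d\tau\to0$. The functions $t\mapsto\int f(t)\varphi$ are uniformly continuous by (\ref{sizeL}), so $f(t)\to F$ weakly. The upper semicontinuity of $S$ then gives
\[
\limsup_{t\to\infty}\int_\Omega\Big[2\sigma\Big(\frac{f(t)+F}2\Big)-\sigma(f(t))-\sigma(F)\Big]\leq0 .
\]
The integrand is non negative, and is bounded away from zero where $|f(t)-F|\geq\varepsilon$. Hence $f(t)\to F$ in measure, and therefore in $L^1$.

Finally, since $\sigma(f)\geq f\sigma(f_*)/f_*$, a filled ball has the least entropy at given $N$. If $F$ is such a ball, (\ref{H}) forces ${\cal D}=0$ at almost all times. The motion is then free and $\|f(t)-F\|_1$ is constant, so that $f_0=F$. We collect these results.

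{\it Theorem 3:} Let $f$ be any solution in either class.

(a) Every sequence $t_k\to\infty$ has a subsequence along which $\int_0^T\|f(t_k+t)-F\|_1dt\to0$ for all $T$. Here $F(v)$ is an equilibrium with the same $N$ and $P$ as $f_0$, with $E(F)\leq E(f_0)$ and with $S(F)\geq S(f_0)$.

(b) If $f_*<\infty$, there is a single such $F$, and $\|f(t)-F\|_1\to0$ as $t\to\infty$. It has the form (\ref{max}), unless $f_0$ is already a filled ball.

(c) If the energy is conserved and $|v|^2f(t)$ has uniformly small tails, then $F$ is unique for any $f_*$. It is the state of maximum entropy with the $N$, $P$ and $E$ of $f_0$.

Part (c) follows from (\ref{conc}) and the remark after it, because every limit state then has the initial energy.

\section{Some known statistics}

{\it Haldane statistics:} For $0<g\leq1$, take in (\ref{abc})
\[
a(f)=f,\qquad b(f)=(1-gf)^g\,[1+(1-g)f]^{1-g},\qquad f_*=1/g .
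\]
Then $dh/df=1/\{f(1-gf)[1+(1-g)f]\}$ is positive, and $h$ has logarithmic singularities at both ends. All the hypotheses hold for any continuous, positive and symmetric $c$. It does not matter that $b$ fails to be Lipschitz at $f_*$ when $g<1$. Theorems 1 and 3 therefore give global solutions which converge strongly to equilibrium, in three dimensions, for all the inverse power forces with $p>2$. The results of refs.~\cite{AN1,AN2} concern cutoff kernels, include uniqueness, and are complementary to these.

{\it Fermion-like quon statistics:} Here $a(f)=[f]_q$ and $b(f)=[1-f]_q$, where $[y]_q=\sinh(y\ln q)/\ln q$ and $q>0$. We have $f_*=1$, and $h$ is again increasing with logarithmic singularities. The same conclusions hold. They hold also for the intermediate statistics $a(f)=f$, $b(f)=1+\eta f$ with $\eta<0$.

{\it Tsallis statistics:} For $b=c=1$, the Tsallis equation of ref.~\cite{K1} has $\Gamma=e^{h(f)}e^{h(f_1)}$, with $h(f)=(f^{1-q}-1)/(1-q)$. Let $1<q<1+2/(n+2)$, and take a kernel with cutoff. Condition (\ref{h}) holds with $\alpha=q-1$, and $\Gamma\leq C\min(f_1,1)$. The only hypothesis that fails is that $h$ be unbounded from above.

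In the proof of Theorem 2, that hypothesis served only to make $f_k(t)$ uniformly integrable. Here the last bound in (\ref{G}) gives $\Theta_k|G|\leq\Theta_kW/M+Ce^M\min(f_1,1)$. Hence $Q_k$ is uniformly integrable for bounded $t$ and $v$. Integration along the characteristics shows that $f_k(t)$ is uniformly integrable for $t\leq T$. Theorem 2 therefore holds for this equation. We do not claim Theorem 3 for it.

\section{The $\kappa$-deformed statistics}

From here on $\kappa$ is the deformation parameter of ref.~\cite{K1}, and
\[
\ln_{\{\kappa\}}f=\frac{f^\kappa-f^{-\kappa}}{2\kappa},\qquad \exp_{\{\kappa\}}y=e^{H(y)},\qquad H(y)=\frac{{\rm arcsinh}\,\kappa y}{\kappa}.
\]
The function $h=\ln_{\{\kappa\}}f$ obeys (\ref{h}) for $0<|\kappa|<2/(n+2)$. Its equilibria are
\begin{equation}
F=\exp_{\{\kappa\}}\Big[-\beta\Big(\frac12|v-v_0|^2-\mu\Big)\Big]. \label{kM}
\end{equation}
They decay as $|v|^{-2/|\kappa|}$, so they have finite energy exactly in this range. The range cannot therefore be enlarged in Theorem 3.

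{\it Long range forces:} Take in (\ref{abc}) $a=e^h/(1+e^h)$ and $b=1/(1+e^h)$, with any bounded, continuous, positive and symmetric $c$. Then $a(0)=0$ and $b(0)=1$, as required in ref.~\cite{K1}. Condition (\ref{bdd}) follows from (\ref{h}), and Theorems 1 and 3 apply. The same choice of $a$ and $b$ gives a kinetics of the long range class for every $h$ allowed in that class. For the $\kappa$-deformed fermions, $h=\ln_{\{\kappa\}}[f/(1-f)]$, Theorem 3(b) gives strong convergence to a single equilibrium.

{\it Hard spheres:} The $\kappa$-deformed molecular chaos hypothesis of refs.~\cite{K2,SI} is
\begin{equation}
\Gamma(f,f_1)=\exp_{\{\kappa\}}\big(\ln_{\{\kappa\}}f+\ln_{\{\kappa\}}f_1\big).
\end{equation}
It is not of the product form (\ref{abc}). It does satisfy (\ref{pos}), and it satisfies (\ref{kip}) because $0<H'\leq1$.

To check (\ref{cut}), note that $H'$ is even and decreasing on $(0,\infty)$. For $y\geq0$ the difference $H(y+y_1)-H(y_1)$ is therefore largest at $y_1=-y/2$, where it equals $2H(y/2)\leq2H(y)$. For $y<0$ it is negative. With $y=h(f)$ and $y_1=h(f_1)$ we obtain $\Gamma\leq\max(1,f)^2f_1$.

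Theorems 2 and 3 thus apply. The $\kappa$-deformed Boltzmann equation for hard spheres has a global solution for every admissible datum, and all its limit states have the form (\ref{kM}). For $\kappa=0$ the same argument recovers the known theorems of refs.~\cite{DL,LI}.

\section{Conclusions}

The H-theorem of ref.~\cite{K1} has been established for actual solutions of the generalized Boltzmann equation, with large and spatially inhomogeneous data.

For long range forces, the existence of solutions requires no smoothness and no algebraic structure of the rates. Bounded continuous rates obeying the KIP suffice, under the conditions of Sect.~II. For forces with cutoff, the DiPerna-Lions theorem extends to non linear rates that depend on the starting sites. In both classes the gas approaches uniform equilibria of the form predicted by the KIP, and under an exclusion principle it converges to one of them.

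Several problems remain open. We have not treated the Kramers picture, external potentials, unbounded rates with long range forces, or bosons, whose kinetics can blow up in finite time \cite{EV}. Nor have we treated cutoff kernels with rates that depend on the arrival sites. There the argument of Sect.~V breaks down, because an oscillation $e^{i\xi\cdot(x-vt)}$ has a phase that is a collision invariant, and the integral over the other three velocities does not average it out. As in the standard theory, only an inequality is obtained for the energy, and we give no rate of convergence. Uniqueness is not claimed. For the standard hard sphere equation, a recent preprint shows that renormalized solutions need not be unique \cite{OA}.

\end{document}
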